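# Models of the ∀∃-theory of free groups are locally free factors of towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Natoli proved that a countable elementarily free group whose abelian subgroups are all cyclic is a union of a chain of hyperbolic towers. We remove the hypothesis on abelian subgroups and weaken the logical hypothesis: every model of the ∀∃-theory of non-abelian free groups is a directed union of free factors of ω-residually free towers. Among groups not containing $\mathbb Z^2$, this characterizes the models of the ∀∃-theory.

## 1. Introduction

A group is *elementarily free* if it is elementarily equivalent to $F_2$. We write f.g. for finitely generated. A compact connected surface is *large* if $\chi\le-2$ or it is a once-punctured torus. A group $A$ is a *floor* over a non-abelian group $B$ in the following cases.

- **(F1)** $A=B*\mathbb Z$, or $A=B*\pi_1\Sigma$ with $\Sigma$ closed and large.
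- **(F2)** $A=\langle B,t\mid [t,Z]=1\rangle$ with $Z$ maximal abelian in $B$.
- **(F3)** $A$ is obtained by gluing each boundary component of a large surface $\Sigma$ with boundary to a non-trivial element of $B$, and some retraction $A\to B$ sends $\pi_1\Sigma$ to a non-abelian group.

A *tower over $B$* is obtained from $B$ by adding finitely many floors. A *tower* is a tower over a f.g. non-abelian free group. These are ω-residually free towers in Sela's terminology, and NTQ groups in that of Kharlampovich and Myasnikov.

**Previous results.** The f.g. elementarily free groups are the non-abelian hyperbolic towers [KM, Se6]. Here "hyperbolic" means that (F2) is not used, and towers must be taken in the extended sense of [P, GLS], a class closed under free factors.

Kharlampovich, Myasnikov and Sklinos [KMS] asked whether every countable elementarily free group is a union of a chain of f.g. ones. Kharlampovich and Natoli gave the counterexample $\mathbb Z*(\mathbb Z\oplus\mathbb Q)$ in [KN1]. In [KN2] they gave a positive answer when all abelian subgroups are cyclic. They also state, without a separate proof, a variant with constants in a torsion-free hyperbolic group, in which only f.g. abelian subgroups must be cyclic. I know of no such theorem for models containing $\mathbb Z^2$. (A description of a different kind, by embeddings in nonstandard free groups, is in [MN].)

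**Theorem A.** *Let $M$ be any group satisfying the ∀∃-sentences true in $F_2$. Every finite subset of $M$ lies in a f.g. subgroup $N\le M$ which is a free factor of a tower. More precisely, $N=M\cap A$ for a tower $A\le M*F_k$.*

*If $M$ contains a f.g. non-abelian free group $F$ and satisfies the ∀∃-theory of $F$ with constants, then $A$ can be taken to be a tower over $F$.*

**Corollary B.** *A group not containing $\mathbb Z^2$ satisfies the ∀∃-theory of $F_2$ if and only if it is a directed union of f.g. elementarily free groups. In particular, a countable elementarily free group is a union of a chain of f.g. elementarily free groups if and only if it does not contain $\mathbb Z^2$.*

Theorem A covers all elementarily free groups, including ultrapowers of $F_2$. Floors (F2) are unavoidable once $M$ contains $\mathbb Z^2$. Corollary B contains the main theorem of [KN2] and determines exactly when the question of [KMS] has a positive answer.

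**Method.** The proof of Theorem A uses JSJ theory and Sela's shortening theorem. It does not use the solution of Tarski's problem or the ∀∃-procedures of [KM, Se4]. These are replaced by a dimension count (§3) and a construction of closed hulls (§6). Related maps are modelled on Perin's preretractions [P]. Lemma 2.1 and the descent to proper quotients adapt ideas of [Se4, KM]. Shortening is expressed by a sentence as in [P, KN2]. Dimension counts over division rings are used in a similar spirit in [J].

## 2. Preliminaries

Throughout, $M$ is a group whose f.g. subgroups are limit groups. Equivalently, $M$ satisfies the universal theory of $F_2$. We say that there are *generic* homomorphisms of a given kind on $X$ if, for each finite $S\subset X\setminus\{1\}$, one of them kills no element of $S$. A homomorphism from a subgroup of $M$ to $M$ is *inner on $E$* if it agrees on $E$ with a conjugation of $M$.

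We use the following standard facts; see [Se1, CG, BF].

- **(L1)** The class of such $M$ is closed under free products. Each $M$ embeds in an ultrapower of $F_2$. So it is bi-orderable, has unique roots and malnormal maximal abelian subgroups, and is linear, hence equationally Noetherian. Two non-commuting abelian subgroups generate their free product.
- **(L2)** Limit groups are finitely presented and their abelian subgroups are f.g. There is no infinite sequence of proper epimorphisms of limit groups.
- **(L3)** (Baumslag's lemma.) If $u_1,\dots,u_k\ne1$, $k\ge1$, and consecutive $u_i$ do not commute, then $u_1^n\cdots u_k^ng\neq1$ for large $n$. Hence the retractions $t\mapsto z^n$ of a floor (F2), with $1\ne z\in Z$, are generic. Also $B*X$ has generic retractions to $B$ when $B\le M$ is non-abelian and $X$ is a limit group.
- **(L4)** By (L1), a homomorphism inner on $E$ is inner on any group generated by $E$ and roots of its elements. If it is inner on several non-trivial subgroups of one abelian group, it is inner on the group they generate.

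Curves on surfaces are simple, closed, two-sided and essential. A curve is *good* if it bounds no Möbius band. We use three facts about surfaces; see [GL1, §5] and [GLS].

- **(Σ1)** Let $\partial'$ be a union of boundary components of a connected surface $\Sigma$. Unless $\Sigma$ is compact and $\partial'=\partial\Sigma$, it is homotopy equivalent relative to $\partial'$ to a union of $\partial'$ and a graph.
- **(Σ2)** Let $\Sigma$ be compact with $\chi<0$. Suppose $\pi_1\Sigma$ acts on a tree with abelian edge stabilizers and elliptic boundary subgroups. Then it is elliptic, or its minimal subtree is dual to a family of disjoint curves. In particular it is freely indecomposable relative to its boundary.
- **(Σ3)** Good curves fill a large surface with boundary. Such a surface can be cut along a non-empty family of good curves into subsurfaces with $\chi=-1$.

A tower over $B$ retracts onto $B$: kill the new generators in (F1) and (F2), and use the given retractions in (F3).

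**Lemma 2.1.** *Let $A\le M$ be a tower over $B$ with retraction $r$, and let $N\le B$ be non-abelian. Every finite subset of $r^{-1}(N)$ lies in a subgroup of $r^{-1}(N)$ which is a tower over $N$.*

*Proof.* By induction it suffices to treat one floor. Realize it by attaching cells to a space for $B$, and pass to the cover corresponding to $r^{-1}(N)$. The preimage of the space for $B$ is connected, with group $N$.

In case (F1) we get the free product of $N$ with copies of the added factor. In case (F2) each double coset $NbZ$ contributes a letter centralizing $N\cap bZb^{-1}$. The non-trivial groups among these are maximal abelian and pairwise non-conjugate in $N$. In case (F3), non-compact covers of $\Sigma$ contribute free letters by (Σ1). Compact covers are large and have non-abelian image under $r$.

In each case a finite subset involves only finitely many of the attachments. ∎

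## 3. A dimension count

We attach *pieces* of three kinds to a subgroup $B\le M$:

- a f.g. non-trivial free abelian free factor, of *weight* $1$;
- a free factor $\pi_1\Sigma$ with $\Sigma$ closed and large, of weight $1-\chi(\Sigma)$;
- a large surface with boundary, glued to non-trivial elements of $B$, of weight $-\chi(\Sigma)$. No retraction is required.

A *link* over $B$ is an element $u\in M$ with $uBu^{-1}\cap B\ne1$. A subgroup $Q\le M$ has *weight $\le c$ over $B$* if it is generated by finitely many links and by $f(P)$, where $P$ is $B$ with pieces of total weight $\le c$ attached and $f:P\to M$ is the identity on $B$.

Fix a bi-order on $M$. Let $D$ be the Malcev–Neumann division ring of formal sums of elements of $M$ with rational coefficients and well-ordered support. For $B\le Q\le M$, let $d(Q/B)$ be the dimension of the right $D$-vector space of *derivations*
$$\delta:Q\to D,\qquad \delta(gh)=\delta(g)+g\delta(h),\qquad \delta|_B=0.$$
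The identity $\delta(uxu^{-1})=(1-uxu^{-1})\delta(u)+u\delta(x)$ gives
$$x\ne1,\quad \delta(x)=\delta(uxu^{-1})=0\ \Longrightarrow\ \delta(u)=0.\tag{1}$$
So adding links to $B$ does not change $d(Q/B)$. Also, the derivations of a non-trivial abelian group are exactly the maps $g\mapsto(g-1)\lambda$.

**Lemma 3.1.** *Let $P$ be $B$ with pieces of total weight $c$ attached. Let $f:P\to M$ be the identity on $B$ and injective on each abelian piece. If $f$ is not injective, then $d(f(P)/B)<c$.*

*Proof.* Put $Q=f(P)$ and $R=\mathbb Q[Q]$. A surface piece of weight $w$ adds $w+1$ generators and one relator, in which each of these generators occurs twice. The vector $v\in R^{w+1}$ of Fox derivatives of the relator therefore has entries
$$v_k=\pm(1\pm s_k)g_k,\qquad s_k,g_k\in Q.$$
The $s_k$ are the images of the side pairings of the polygon, so they generate the image of the surface group.

If this image is non-abelian, then $v\ne0$ and the piece contributes at most $w$ to $d(Q/B)$. If it is abelian, (1) shows that the piece contributes $0$, or at most $1$ when it is closed. This is less than $w$. An abelian piece contributes at most $1$. So we may assume that all surfaces have non-abelian image. Then the derivations of $P$ vanishing on $B$, with $P$ acting on $D$ through $f$, form a space of dimension $c$. We must find one that does not vanish on $\ker f$.

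First, $R^{w+1}/Rv$ embeds in $D^{w+1}/Dv$. Indeed, suppose $\lambda\in D$ and $\lambda v\in R^{w+1}$. Then $\lambda(1\pm s_k)$ has finite support. On a coset $x\langle s_k\rangle$ missing that support, the coefficients of $\lambda$ are constant up to sign. If $s_k\ne1$ they vanish, because the coset has no least element. So the support of $\lambda$ lies in finitely many cosets of $\langle s_k\rangle$. Applying this to two non-commuting $s_k$ shows that the support is finite. Discarding the terms of $\lambda$ outside $Q$, we get $\lambda v\in Rv$.

Next, $\ker f$ is free. It meets the conjugates of $B$ and of the abelian pieces trivially, and it meets the surface groups in subgroups of infinite index. Choose $n\in\ker f$ with non-zero class in $H_1(\ker f;\mathbb Q)$.

Take a complex for $P$ obtained by attaching the pieces to a complex for $B$. Let $W$ be its cover corresponding to $\ker f$, and $W_B$ the preimage of the complex for $B$. The components of $W_B$ are simply connected, so $n$ has non-zero class in the $R$-module $L=H_1(W,W_B;\mathbb Q)$.

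This module is a direct sum over the pieces. An abelian piece gives a submodule of $R$, and a surface gives $R^{w+1}/Rv$. So $L$ embeds in a left $D$-vector space, and some $R$-linear map $L\to D$ does not kill the class of $n$. Compose it with the derivation $P\to L$ given by lifting loops. ∎

## 4. Decompositions and related maps

A *pair* $(X,K)$ consists of f.g. groups $K\le X\le M$ with $X$ freely indecomposable relative to $K$. We require that either $K$ is non-abelian, or $K=1$ and $X$ is neither abelian nor a closed surface group.

A *decomposition* of a f.g. non-abelian group $X\le M$ relative to $K$ is a cocompact $X$-tree $T$ with non-trivial edge groups and the following properties.

- Each edge joins an *abelian* vertex to a vertex with non-abelian group.
- The groups $X_a$ of the abelian vertices are pairwise distinct maximal abelian subgroups.
- Each non-abelian vertex is labelled *rigid* or *surface*. A surface vertex carries the group of a large surface with boundary. Its edges correspond bijectively to the maximal boundary subgroups, which are their stabilizers.
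- If $K\ne1$, then $K$ fixes a rigid vertex, the *base vertex*.

"Rigid" is only a label here. A non-trivial element never fixes two edges at a non-abelian vertex. In particular, non-cyclic abelian subgroups are elliptic.

A homomorphism $X\to M$ is *adapted* to $T$ if it is the identity on $K$ and is inner on each rigid vertex group and each edge group. By (L4) it is then inner on the group $P_a\le X_a$ generated by the edge groups at an abelian vertex $a$.

Realize $T/X$ as a graph of spaces, with a map $\iota$ to $K(M,1)$ inducing the inclusion. Its *skeleton* is the disjoint union of the rigid vertex spaces and of subspaces carrying the groups $P_a$. The remaining *parts* are attached to the skeleton: the surfaces together with their edges, the other edges, and the abelian vertex spaces. Adapted maps are exactly those induced by maps agreeing with $\iota$ on the skeleton. So *an adapted map remains adapted if we replace it by $\iota$ on any set of parts.*

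Call an $X$-tree *admissible* (relative to $K$) if its edge groups are abelian and closed under roots in $X$, and if $K$ and all non-cyclic abelian subgroups are elliptic. Admissibility passes to subgroups.

Let $T^+$ be obtained from a decomposition $T$ by replacing each edge group by its root closure, and enlarging each non-abelian $X_v$ to the group $X_v^+$ generated with these roots. For a good curve $\gamma$ on one of the surfaces, let $T_\gamma^+$ be the corresponding refinement of $T^+$. All these trees are admissible. A subgroup is *anchored* in $T$ if it fixes a non-surface vertex of $T^+$.

**Lemma 4.1.** *Let $\psi$ be adapted to $T$.*

*(a) A f.g. subgroup is anchored if and only if it is elliptic in $T^+$ and in all $T^+_\gamma$.*

*(b) The map $\psi$ is inner on every non-abelian anchored subgroup.*

*(c) Let $\Pi\le X$ be the group of a compact surface with $\chi<0$. If all its boundary subgroups are anchored, then $\psi$ is inner on each of them.*

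*Proof.* Let $v$ be a surface vertex. Every essential arc and every non-peripheral loop on its surface crosses a good curve. So a f.g. subgroup of $X_v^+$ that is elliptic in all $T_\gamma^+$ lies in an edge group of $T^+$. This gives (a). Part (b) follows from (L4).

For (c), we need only consider a boundary generator $b$ fixing an abelian vertex $a$ of $T^+$. Some edge at $a$ has non-trivial stabilizer in $\Pi$. This follows from (Σ2) if $a$ lies in the minimal $\Pi$-subtree, and otherwise $b$ fixes the first edge towards that subtree. This stabilizer commutes with $b$. So a power of $b$ lies in an edge group, and (L4) applies. ∎

**Proposition 4.2.** *Every pair has a canonical decomposition $T(X,K)$ whose non-surface vertex groups are elliptic in all admissible trees, and with $X_v^+=X_v$ at rigid vertices.*

*Proof.* We use [GL1, Theorem 9.5]. The tree of cylinders of an abelian JSJ tree relative to $K$ is a JSJ tree relative to $K$ and all non-cyclic abelian subgroups, and its non-abelian flexible vertices are quadratically hanging surface groups. It has the required bipartite form, and every boundary component is used.

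Two surfaces that are not large may occur at flexible vertices: the twice-punctured projective plane and the once-punctured Klein bottle. The first has no good curve, and we label it rigid. The second has exactly one. We cut along it, insert a cyclic vertex, and label the resulting pair of pants rigid. By (Σ2) these groups are elliptic in admissible trees.

Label the non-flexible non-abelian vertices rigid as well. Finally, adjoin the roots of the edge groups at all rigid vertices. In an admissible tree a non-trivial element and its roots have the same fixed points, so ellipticity is preserved. ∎

A map $X\to M$ is *related* for $(X,K)$ if it is adapted to $T(X,K)$. Lemma 4.1 and Proposition 4.2 give the following.

**Corollary 4.3.** *Let $(X,K)$ be a pair, $X\le X'$, and let $T'$ be a decomposition of $X'$ relative to $K'\ge K$. The non-surface vertex groups of $T(X,K)$ are anchored in $T'$. Every map adapted to $T'$ restricts to a related map for $(X,K)$.*

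In the next two lemmas, $(H,K_0)$ is a pair with $K_0$ non-abelian and $K_0\le K$. We write $T_H$ for the minimal $H$-subtree of $T$. It contains the base vertex.

**Lemma 4.4.** *Let $T$ be a decomposition of $X\ge H$ relative to $K$.*

*(a) Edges of $T_H$ have non-trivial stabilizers in $H$. At a surface vertex $v$ of $T_H$, the group $H_v$ has finite index in $X_v$, and all edges at $v$ lie in $T_H$.*

*(b) There is a decomposition $T^H$ of $X$ relative to $H$ whose surface vertices are those of $T$ outside $X\cdot T_H$. Every map adapted to $T$ which is the identity on $H$ is adapted to $T^H$.*

*Proof.* If (a) failed, $H$ would split freely relative to $K_0$. For the assertions about surfaces this follows from (Σ1).

For (b), take the equivalence relation on non-abelian vertices generated by lying in a common translate of $T_H$. Identify each class meeting $X\cdot T_H$ to one rigid vertex, merging multiple edges. The result $T^H$ is a tree, since the stars of the vertices in one class form a subtree. The new base vertex group is generated by the elements $x$ carrying some non-abelian vertex of $T_H$ into $T_H$.

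Let $\psi$ be adapted to $T$ and the identity on $H$. For non-abelian $v\in T_H$, the group $H_v$ is non-abelian by (a), and it has finite index if $v$ is a surface vertex. In either case $\psi$ is the identity on $X_v$. If also $xv\in T_H$, then $x^{-1}\psi(x)$ centralizes $X_v$, so $\psi(x)=x$. ∎

**Lemma 4.5.** *Let $T=T(Y,K)$ and $T'=T(X,K')$, where $H\le Y\le X$ and $K\le K'$. The surfaces of $T/Y$ can be cut along curves whose groups fix edges of $T'$, so that each resulting subsurface*

- *is a Möbius band, or*
- *has its group inside a rigid vertex group of $T'$, or*
- *has its group of finite index in a surface group of $T'$, with peripheral boundary.*

*Every surface vertex of $T'_H$ arises in the last way from a surface vertex of $T_H$. Every edge of $T'_H$ is fixed by a non-trivial element of $H$ fixing an edge of the corresponding refinement $R$ of $T_H$.*

*Proof.* By Corollary 4.3, the non-surface vertex groups of $T$ fix non-surface vertices of $T'$. Apply (Σ2) to the actions of the surface groups on $T'$. A subsurface with $\chi<0$ fixing a surface vertex has peripheral boundary there. It has finite index by (Σ1) and (Σ2).

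Map $R$ equivariantly to $T'$, sending edges to segments and sending only subsurfaces of the last kind to surface vertices. The image contains $T'_H$. Each edge of $R$ has a non-trivial $H$-stabilizer by Lemma 4.4(a), and this stabilizer fixes the image segment. That proves the last assertion. It also shows that no non-abelian vertex is interior to such a segment, which proves the other. ∎

## 5. Tight pairs and closed subgroups

A pair is *tight* in $M$ if it does not have generic non-injective related maps. Equivalently, there is a finite set of non-trivial elements such that every related map killing none of them is injective. Related embeddings carry tight pairs to tight pairs.

The group $M$ is *supple* if no pair $(X,1)$ is tight. A non-abelian subgroup $C\le M$ is *closed* if every tight pair $(X,K)$ with $1\ne K\le C$ has a related embedding into $C$.

**Lemma 5.1.** *Let $(X,K)$ be tight, $K\neq1$, and let $T$ be any decomposition of $X$ relative to $K$. Adapted maps are inner on the abelian vertex groups. There is a finite set $S_T$ of non-trivial elements of surface groups of $T$ such that every adapted map killing no element of $S_T$ is injective.*

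*Proof.* Suppose $P_a$ has infinite index in $X_a$. Write $X_a=Z\times\langle t\rangle$ with $P_a\le Z$. Then $X$ is a floor (F2) with letter $t$, and the retractions of (L3) are adapted. By Corollary 4.3 this contradicts tightness. So the index is finite, and (L4) gives the first assertion.

Cut the surfaces as in (Σ3), inserting cyclic vertices, to obtain a tree $T_1$. Each subsurface group is free of rank two. Let $S_T$ consist of the commutator of a basis for each subsurface. Let $\phi$ be adapted to $T$ and kill nothing in $S_T$.

The *envelope* of a non-abelian vertex of $T_1$ is the group generated by its group and those of its neighbours. The map $\phi$ is inner on the envelope of a rigid vertex. Each subsurface has a cutting curve on its boundary, so it has a basis containing generators of all its other boundary components. Its envelope is therefore generated by two abelian groups, on which $\phi$ is injective with non-commuting images. By (L1), $\phi$ is injective on every envelope.

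Choose $1\ne z_a\in X_a$ equivariantly at the abelian vertices of $T_1$, and number the edge orbits. Let $\tau$ be the product of the Dehn twists by $z_a^j$ along the $j$-th edge orbit, normalized at the base vertex $v_0$. It is an automorphism adapted to $T$, and
$$\tau^n(s)=u_1^n\cdots u_k^n\,s .$$
Here the $u_i$ are non-trivial powers of the $z_a$, for those abelian vertices $a$ of $[v_0,sv_0]$ at which the two edges of the segment lie in different orbits.

Passing through any other abelian vertex of the segment does not change the envelope. So consecutive $u_i$ are non-commuting elements of a common envelope, and if $k=0$ then $s$ lies in an envelope. By (L3) the related maps $\phi\tau^n$ are generic. One of them is therefore injective, and so is $\phi$. ∎

**Lemma 5.2.** *Let $K\le X\le M$ be f.g. with $K$ non-abelian. There are generic maps $\rho:X\to M$ fixing $K$ such that $(\rho X,K)$ is tight. We can require $\rho$ to be a related embedding on finitely many given tight pairs $(Y,L)$ with $Y\le X$ and $1\ne L\le K$.*

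*Proof.* If $X$ splits freely relative to $K$, retract it generically onto the factor containing $K$. That factor contains each $Y$. If $(X,K)$ is a pair but is not tight, apply a generic non-injective related map. It is a related embedding on each $Y$, by Corollary 4.3 and tightness. Repeat. The process stops by (L2). ∎

**Lemma 5.3.** *(a) Closed subgroups are existentially closed.*

*(b) Let $F$ be free and let $M'$ be existentially closed in $M*F$. If $M$ is supple, so is $M'$. If $C\le M\cap M'$ is closed in $M$, it is closed in $M'$.*

*Proof.* For (a), apply Lemma 5.2 to the group generated by a solution and a f.g. non-abelian group of coefficients. Then embed the resulting tight pair in the closed subgroup.

For (b), the existence of a related map killing a given element and no element of a given finite set is an existential condition. So a pair tight in $M'$ is tight in $M*F$. If $K=1$ or $K\le C$, its group lies in $M$, up to conjugacy when $K=1$, and the pair is tight in $M$. Finally, the conjugators for a related embedding into $C$ can be found in $M'$. ∎

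The next lemma is the only place where ∀∃-sentences are used to prove Theorem A.

**Lemma 5.4.** *Under the first hypothesis of Theorem A, $M$ is supple. Under the second, $F$ is moreover closed in $M$.*

*Proof.* Consider a pair $(X,K)$. Either $K=1$, and we put $F=F_2$, or $K=F\ne X$. In the second case $X$ is discriminated by retractions to $F$. Homomorphisms and automorphisms below fix $K$ pointwise.

Sela's shortening theorem [Se1, §§5 and 8] gives a finite set $V\subset X\setminus\{1\}$ such that every $h:X\to F$, after precomposition with an automorphism, kills an element of $V$.

Let $\mathcal A$ be the group of automorphisms acting by conjugations of $X$ on the rigid vertex groups and edge groups of $T(X,K)$. It has finite index. Indeed, a finite-index subgroup acts in this way on the rigid and edge groups of the JSJ tree [GL2, §4]. The mapping class groups of the two small surfaces in Proposition 4.2 are respectively finite and virtually generated by the twist along the good curve [Ko]. After enlarging $V$, we may thus use only automorphisms in $\mathcal A$.

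Fix a finite $S\subset X\setminus\{1\}$. Let $\Omega$ be the set of $h:X\to F$ such that $h\alpha$ kills an element of $S$ for every $\alpha\in\mathcal A$. It is $\mathcal A$-invariant. By Noetherianity of the Zariski topology, finitely many $\alpha_1,\dots,\alpha_m$ suffice to define it.

Suppose $h$ kills nothing in $S$, and choose $\alpha\in\mathcal A$ such that $h\alpha$ kills an element of $V$. Since $h\alpha\notin\Omega$, some $h\alpha\alpha_i$ kills nothing in $S$. So $F$ satisfies:

> For every homomorphism $h$ on $X$ killing nothing in $S$, there is a homomorphism $h'$ which is conjugate to $h$ on each rigid vertex group and each edge group, kills nothing in $S$, and kills an element of $\bigcup_i\alpha_i^{-1}(V)$.

This is a ∀∃-sentence, so it holds in $M$. Applying it to the inclusion of $X$ shows that $(X,K)$ is not tight.

Thus $M$ is supple. In the second case, the only tight pair $(X,F)$ is $(F,F)$. Given a tight pair $(Y,L)$ with $1\ne L\le F$, Lemma 5.2 applied to $\langle Y,F\rangle$ over $F$ gives a related embedding of $Y$ in $F$. ∎

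**Lemma 5.5.** *If $C$ is closed, a group $B$ generated by $C$ and finitely many links is a tower over $C$.*

*Proof.* By existential closedness we can multiply each link by an element of $C$ so that it centralizes a non-trivial element of $C$. Thus $B=\langle C,z_1,\dots,z_k\rangle$ with $[z_i,c_i]=1$ and $1\ne c_i\in C$. Conjugating by elements of $C$, we may likewise assume that $c_i=c_j$ whenever $c_i$ commutes with an $M$-conjugate of $c_j$. We induct on $k$.

By equational Noetherianity there is a f.g. non-abelian $C_0\le C$, containing the $c_i$, such that every $C_0$-homomorphism from $X=\langle C_0,z_1,\dots,z_k\rangle$ to $M$ extends to a $C$-homomorphism on $B$. Note that $(X,C_0)$ is a pair.

If its only related map is the inclusion, then it is tight, so $X\le C$ and $B=C$. Otherwise some related map moves some $z_i$. Then the centralizer of $c_i$ in $X$ is an abelian vertex group $X_a$ in which $P_a$ has infinite index. Hence $X=\langle X',t\mid[t,Z]=1\rangle$, with $C_0\le X'$ and $X_a=Z\times\langle t\rangle$.

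The $z_j$ with $c_j\ne c_i$ lie in $X'$, and the others lie in $X_a$. After Nielsen moves on the latter and renumbering, we may assume that $t=z_k$ and $z_j\in X'$ for $j<k$. Killing $t$ shows that $X'=\langle C_0,z_1,\dots,z_{k-1}\rangle$.

Put $B'=\langle C,X'\rangle$, a tower over $C$ by induction. Let $E$ be the floor (F2) over $B'$ along the centralizer of $c_i$. It surjects onto $B$. By the choice of $C_0$, its retractions $t\mapsto c_i^n$ factor through $B$. They are generic, so $E\cong B$. ∎

## 6. Closed hulls

In this section $M$ is countable and $B_0\le B_1\le\cdots$ are f.g. non-abelian subgroups. An *object* is a tight pair $(Y,K)$ in which $K$ is one of the $B_n$. An *arrow* $(Y,K)\to(Y',K')$, where $K\le K'$, is a related embedding of $Y$ with image in $Y'$. Arrows compose by Corollary 4.3.

**Proposition 6.1.** *There is a closed subgroup $C\supseteq\bigcup B_n$ such that every finite subset of $C$ lies in $X$ for some object $(X,B_n)$ with $X\le C$.*

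For a surface with $b$ boundary components put $\xi=-3\chi-b$. This is non-negative when $\chi<0$ and positive for large surfaces. A cover of degree $k$ multiplies $\xi$ by at least $k$. Cutting along a non-empty family of curves and discarding Möbius bands strictly lowers the total $\xi$.

Let $(Y,K)$ be an object, and let $H\le Y$ form a pair with a non-abelian subgroup of $K$. Let $\Lambda_H$ be the image of $T_H$ in the quotient graph of $T=T(Y,K)$. Define
$$\kappa(H,Y)=\Big(\sum_{\Sigma\text{ in }\Lambda_H}\xi(\Sigma),\ \text{number of vertices and edges of }\Lambda_H\Big)\in\mathbb N^2,$$
ordered lexicographically.

**Lemma 6.2.** *For an arrow $f:(Y,K)\to(Y',K')$ we have $\kappa(fH,Y')\le\kappa(H,Y)$. If equality holds, then:*

*(a) $f$ identifies the surfaces of $\Lambda_H$ bijectively with those of $\Lambda_{fH}$, and sends edge groups of $T_H$ into edge groups;*

*(b) there is a related embedding $\theta$ of $(Y',K')$ such that $\theta f$ is the identity on $H$ and on the surface groups of $T_H$.*

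*Proof.* Let $Y$ act on $T'=T(Y',K')$ through $f$. By Lemma 4.5, the surfaces of $\Lambda_{fH}$ are finitely covered by distinct subsurfaces of those of $\Lambda_H$. So the first coordinate does not increase. Suppose it is unchanged. Then no surface of $\Lambda_H$ is cut, and the surfaces correspond bijectively with degree one.

Define an equivariant map $Y\cdot T_H\to T'$ as follows. Send a vertex to the abelian vertex fixed by its group if there is one, and otherwise to the unique vertex fixed by its group. The fixed set of a non-trivial element of $Y'$ is at most one vertex, or lies in the star of the abelian vertex carrying its centralizer. So edges go to edges or vertices.

The image of $\Lambda_H$ contains $\Lambda_{fH}$, so the second coordinate does not increase. If it too is unchanged, $\Lambda_H\to\Lambda_{fH}$ is a graph isomorphism preserving labels. This proves (a). Moreover, we can present the two subgraphs of groups so that $f$ maps vertex groups into vertex groups and stable letters to stable letters.

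Define $\theta$ on $\pi_1\Lambda_{fH}$ to be $f^{-1}$ on surface groups and stable letters. On the image of a non-surface vertex group of $\Lambda_H$, the map $f^{-1}$ is a conjugation by Lemma 5.1. Use the same conjugation on the whole vertex group of $\Lambda_{fH}$. The edge relations hold, because two conjugations agreeing on a non-trivial element agree on its centralizer.

Extend $\theta$ by $\iota$ on the remaining parts. It is related and is injective on surface groups, so it is injective by Lemma 5.1. Finally, $\theta f$ is the identity on $\pi_1\Lambda_H\ge H$. ∎

Say that $H$ is *settled* in $(Y,K)$ if equality holds for every arrow out of $(Y,K)$. Every $H$ becomes settled after some arrow, and arrows preserve being settled.

**Lemma 6.3.** *Let $K\le H\le Y\le X$, with $H$ settled in the object $(Y,K)$. If $(X,H)$ is tight, then $(X,K)$ is tight.*

*Proof.* Clearly $(X,K)$ is a pair. By (L2) we may assume the lemma for all configurations in which the largest group is a proper quotient of $X$. Suppose that $(X,K)$ is not tight, and put $T=T(X,K)$.

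Apply Lemma 5.1 to $(X,H)$ and the decomposition $T^H$ of Lemma 4.4(b). We get a finite set $S_0$, contained in surface groups outside $X\cdot T_H$, with this property:

> (∗) A related map for $(X,K)$ which is the identity on $H$ and kills nothing in $S_0$ is injective.

Let $S$ be the union of $S_0$ and a finite set witnessing tightness of $(Y,K)$. Among the non-injective related maps for $(X,K)$ killing nothing in $S$, choose $\phi$ with maximal kernel. It is a related embedding on $Y$. Put $X_1=\phi X$ and $H_1=\phi H$.

*Step 1: ellipticity in $X_1$.* Call the abelian vertices of $X\cdot T_H$ *marked*. In $T^+$, collapse all edges not incident to a marked vertex. The vertex groups of the resulting tree $\bar T$ are the marked groups, the groups $X_v^+$ of surfaces in $X\cdot T_H$, and other groups, which we call *blocks*.

Replace $\phi$ by $\iota$ on all parts lying in the image of $T_H$. The resulting map is injective by (∗). On each block it is conjugate to $\phi$, by construction and uniqueness of roots. So $\phi$ is injective on blocks. By Lemma 4.4(a) it is also injective on the surface groups of $T_H$. Hence it is injective on all surface groups.

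Let $U$ be an admissible $X_1$-tree relative to $K$. Suppose that, for each marked $a$, the group $\phi(X_a)$ contains a non-trivial elliptic element. We claim that the images of all non-surface vertex groups of $T$ are elliptic in $U$.

Each marked $\phi(X_a)$ is elliptic, whether or not it is cyclic. So we can refine $\bar T$ using the actions of the blocks on $U$. The refinement is an admissible $X$-tree, because blocks are closed under roots and $\phi$ is injective on them. Proposition 4.2 now gives the claim.

Together with Lemma 4.1, the claim yields:

> (∗∗) Let $\hat T$ be a decomposition of $X_1$ relative to a group containing $K$, in which each marked $\phi(X_a)$ contains a non-trivial anchored element. If $\psi$ is adapted to $\hat T$, then $\psi\phi$ is related for $(X,K)$.

*Step 2: $(X_1,K)$ is tight.* Each marked group meets a conjugate of $H$ non-trivially. So Step 1 applies to trees relative to $H_1$.

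In a free splitting of $X_1$ relative to $H_1$, the images of all vertex groups of $T$ are elliptic, by the claim and (Σ2). The images of the edge groups are non-trivial, so $X_1$ is elliptic. Thus $(X_1,H_1)$ is a pair.

Let $\psi$ be related for this pair and kill nothing in $\phi(S)$. Then $\psi\phi$ is related by (∗∗), so $\psi$ is injective by maximality of $\ker\phi$. Hence $(X_1,H_1)$ is tight. Since $H_1$ is settled in $(\phi Y,K)$, induction shows that $(X_1,K)$ is tight.

*Step 3: a contradiction.* Now $\phi|_Y$ is an arrow to the object $(X_1,K)$. Let $\theta:X_1\to M$ be given by Lemma 6.2(b).

Cut the surfaces of $T(Y,K)_H$ as in Lemma 4.5 for the inclusion $Y\le X$. By Lemma 6.2(a), $\phi$ transports these cuts to surfaces of $T(X_1,K)$. Refine that tree accordingly, making the curves and Möbius bands abelian vertices. Label as rigid the subsurfaces whose groups lie in rigid groups of $T$. The other subsurfaces cover large surfaces, so they are large. We obtain a decomposition $\hat T$ of $X_1$.

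The map $\phi$ is inner on the cutting curves and on the subsurfaces just labelled rigid, and $\theta\phi$ is the identity on them. So $\theta$ is adapted to $\hat T$. By the last assertion of Lemma 4.5 and by Lemma 6.2(a), each marked $\phi(X_a)$ contains a non-trivial element fixing an edge of $\hat T$.

By (∗∗), $\theta\phi$ is related. It is the identity on $H$ and kills nothing in $S_0$, so it is injective by (∗). But $\phi$ is not injective. ∎

*Proof of Proposition 6.1.* We build objects $(Y_n,K_n)$ and an increasing sequence of groups $H_n$, with $B_n\le K_n\le H_n\le Y_n$ and $H_n$ settled in $Y_n$. Start with $K_0=H_0=Y_0=B_0$. List the tight pairs $(X,L)$ of $M$ with $L\ne1$, each infinitely often. At stage $n$ take the $n$-th pair if $L\le H_n$, and take $(K_n,K_n)$ otherwise.

Apply Lemma 5.2 to $\langle X,Y_n\rangle$ over $H_n$. We get a tight pair $(X',H_n)$ containing related copies of $X$ and $Y_n$. By Lemma 6.3, $(X',K_n)$ is an object, and $H_n$ is settled in it.

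Next apply Lemma 5.2 to $\langle X',B_m\rangle$ over $B_m$, where $m>n$ and $B_m\ge K_n$. Follow this by an arrow that settles the image of $X'$. We obtain an arrow $f:(X',K_n)\to(Y',K_{n+1})$ with $fX'$ settled. Lemma 6.2 gives a related embedding $\theta$ of $Y'$ with $\theta f$ the identity on $H_n$. Put
$$Y_{n+1}=\theta Y',\qquad H_{n+1}=\langle\theta fX',K_{n+1}\rangle .$$
The group $H_{n+1}$ is settled, because adjoining a group that fixes the base vertex does not change $\Lambda_H$.

By Lemma 4.4(b) and Corollary 4.3, $\theta f$ is related for $(X',H_n)$. So $H_{n+1}$ contains a related copy of $(X,L)$. Hence $C=\bigcup H_n$ is closed. It is exhausted by the objects $(\theta fX',K_n)$. ∎

## 7. The main induction

**Theorem 7.1.** *Let $M$ be countable and supple, let $C\le M$ be closed, and let $Q\le M$ be generated by $C$ and a finite set. Then, for some f.g. free group $F$, the group $Q$ lies in a subgroup of $M*F$ which is a tower over $C$.*

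*Proof.* Every such $Q$ has finite weight over $C$. Suppose the theorem fails, and let $c$ be least such that some counterexample $(M,C,Q)$ has weight $\le c$.

We shall construct another counterexample $(C',C,rQ)$ of weight $\le c$, where $C'\le M*F_s$ and $r$ is a $C$-homomorphism that is not injective on $Q$. Iterating gives an infinite sequence of proper $C$-epimorphisms between subgroups of $M*F_\omega$ that are f.g. over $C$. This contradicts equational Noetherianity.

*Step 1: the dimension drops.* Write $Q$ using links and pieces. We may replace the abelian pieces by their images. Let $B$ be generated by $C$ and the links. It is a tower over $C$ by Lemma 5.5. Attach the pieces to $B$ to get an epimorphism $P\to Q$.

Suppose it is injective. Each surface piece with boundary is attached to elements of $C$ and has non-abelian image in $M$. By existential closedness it retracts to $C$ with non-abelian image. Free abelian factors are built from floors (F1) and (F2). So $Q$ is a tower over $C$, contrary to assumption.

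Thus $P\to Q$ has a non-trivial kernel element. Choose a f.g. non-abelian $C_0\le C$ over which this element, the links and the pieces are defined. Let $Q_0$ be generated by $C_0$, the links and the images of the pieces. Then $Q=\langle C,Q_0\rangle$. Lemma 3.1 and (1) give
$$d(Q_0/C_0)<c.\tag{2}$$
This also holds when $d$ is computed in any $M*F_s$.

*Step 2: a new base.* Take a Grushko decomposition $Q_0=G_0*G_1*\dots*G_q$ relative to $C_0\le G_0$. Number the factors so that $(G_j,1)$ is a pair for $1\le j\le p$, while $G_j$ is abelian or a closed large surface group for $j>p$.

Let $K_0,\dots,K_s$ be the groups of the skeleton components of $T(G_0,C_0)$ and of $T(G_j,1)$ for $1\le j\le p$, with $C_0\le K_0$. Put
$$\hat M=M*F(t_1,\dots,t_s),\qquad \hat Q_0=Q_0*F(t_1,\dots,t_s),$$
$$B_0=K_0*t_1K_1t_1^{-1}*\dots*t_sK_st_s^{-1}.$$
Topologically, we add an arc from the base point to each of the other skeleton components. The union of the skeleta and these arcs has group $B_0$.

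So $\hat Q_0$ is obtained from $B_0$ by attaching:

- pieces, namely $p$ free letters, the factors $G_j$ with $j>p$, and the surfaces of the decompositions;
- the remaining edges and the abelian vertex groups, whose generators are links.

Let $c'$ be the total weight of these pieces. Setting derivations equal to zero on the links, and counting generators and relations on the pieces, gives $d(\hat Q_0/B_0)\ge c'$. By (1), a derivation vanishing on $B_0$ and on $Q_0$ vanishes on every $t_i$. So restriction to $Q_0$ is injective, and (2) gives
$$c'\le d(\hat Q_0/B_0)\le d(Q_0/C_0)<c .$$

Exhaust $C$ by f.g. groups $C_0\le C_1\le\cdots$ and put $B_n=\langle B_0,C_n\rangle$. Let $C'$ be the closed subgroup of $\hat M$ given by Proposition 6.1. The group $\langle C',\hat Q_0\rangle$ contains $Q$ and has weight $\le c'$ over $C'$. By Lemma 5.3 and the minimality of $c$, it lies in a tower $A\le\hat M*F'$ over $C'$. Let $r:A\to C'$ be the retraction.

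*Step 3: $(C',C,rQ)$ is a counterexample.* By Lemma 5.3, $C'$ is supple and $C$ is closed in $C'$. Clearly $rQ$ has weight $\le c$ over $C$.

Suppose $rQ$ lies in a tower $N\le C'*F''$ over $C$. The group $A*F''$ is a tower over $C'*F''$. By Lemma 2.1, $Q$ lies in a tower over $N$ inside $A*F''$. This is a tower over $C$, a contradiction.

*Step 4: $r$ is not injective on $Q$.* Suppose it is. Choose a pair $(X,B_n)$, tight in $\hat M$, with $r(\hat Q_0)\le X$.

Let $\hat M$ act on the Bass–Serre tree of the graph of groups with one vertex $M$ and $s$ loops with trivial groups. Let $v_0$ be the vertex fixed by $M$, and put $e_i=[v_0,t_iv_0]$. The group $L_0=\langle C_n,K_0\rangle$ fixes $v_0$. For $i\ge1$, the group
$$L_i=t_iK_it_i^{-1}=r(t_i)\,r(K_i)\,r(t_i)^{-1}$$
fixes $t_iv_0$. These groups generate $B_n$.

Since $X$ is freely indecomposable relative to $B_n$, the graph of groups $\Gamma$ induced on $X$ has exactly the edges $e_1,\dots,e_s$. For the same reason, each vertex group $X_\alpha$ is freely indecomposable relative to the conjugates of the $L_i$ that it carries. We regard each $X_\alpha$, after conjugation, as a subgroup of $M$. The base vertex group is $X_*=X\cap M$.

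Each $L_i$ with $i\ge1$ lies in an $X$-conjugate of some $r(G_j)\cong G_j$ with $j\le p$, and $K_0\le r(G_0)$. These copies of $G_j$ are freely indecomposable and non-cyclic, relative to $C_0$ when $j=0$. So each lies in the same vertex group as the corresponding $L_i$. It follows that $(X_*,C_n)$ is a pair. Every other $X_\alpha$ is freely indecomposable and contains a copy of some $G_j$ with $1\le j\le p$, so $(X_\alpha,1)$ is a pair. By Corollary 4.3, the $L_i$ fix non-surface vertices in the decompositions of these pairs, and related maps are inner on them.

We claim that all these pairs are tight in $M$. Suppose instead that $X_\alpha$ has generic non-injective related maps $\phi_\alpha$. Refine $\Gamma$ at $\alpha$ by the decomposition of that pair. Attach each end of an edge $e_i$ at $\alpha$ to a rigid vertex fixed by the corresponding group, $L_0$ or $L_i$. If $L_i$ fixes no rigid vertex, first add a new vertex with group $L_i$, joined by an edge with group $L_i$ to the abelian vertex it fixes. Now collapse all the $e_i$, labelling the resulting vertex rigid. This gives a decomposition of $X$ relative to $B_n$.

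Represent $\phi_\alpha$ by a map agreeing with $\iota$ on the skeleton and on the new vertices and edges. Extend it by $\iota$ on the $e_i$ and on the other vertex spaces. We obtain a non-injective adapted map $X\to\hat M$. The edges $e_i$ cross distinct free letters $t_i$, so normal forms in $\hat M$ show that these extensions are generic. By Corollary 4.3, this contradicts tightness of $(X,B_n)$. The claim follows.

Since $M$ is supple, $\Gamma$ has only the base vertex. Since $C$ is closed, $(X_*,C_n)$ has a related embedding in $C$. Hence $K_0\le C$, and $g_iK_ig_i^{-1}\le C$ for suitable $g_i\in M$.

The retraction $\hat M\to M$ sending $t_i$ to $g_i$ maps $B_0$ into $C$ and is injective on each of its displayed free factors. So $C$ and the image of $\hat Q_0$ generate a subgroup of $M$ which contains $Q$ and has weight $\le c'$ over $C$. As $c'<c$, the triple $(M,C,Q)$ is not a counterexample. This contradiction completes Step 4 and the proof. ∎

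**Proof of Theorem A.** By the Löwenheim–Skolem theorem we may assume that $M$ is countable. By Lemmas 5.4 and 5.3, $M*F_2$ is supple. The factor $F_2$ is closed in it, because every pair $(X,K)$ with $1\neq K\le F_2$ has $X\le F_2$.

By Theorem 7.1, a given finite subset of $M$ lies in a tower $A\le M*F_k$ over $F_2$. By Kurosh's theorem, $N=M\cap A$ is a free factor of $A$, and so it is f.g. For the version with constants, apply Theorem 7.1 with $C=F$, which is closed by Lemma 5.4. ∎

**Proof of Corollary B.** Directed unions preserve ∀∃-sentences, which gives one implication.

Conversely, let $M$ satisfy the ∀∃-theory and contain no $\mathbb Z^2$. Then $M*F_k$ contains no $\mathbb Z^2$, so the tower $A$ of Theorem A has no floor (F2). It is therefore hyperbolic and elementarily free [KM, Se6]. By [GLS], a non-abelian torsion-free hyperbolic group is elementarily free exactly when its core is trivial, and the core of a free product is the free product of the cores. So $N$ is elementarily free once the finite subset includes two non-commuting elements.

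The last assertion follows, since f.g. elementarily free groups are hyperbolic and contain no $\mathbb Z^2$. ∎
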